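\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbb}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cha}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Idealizer Rings and Completions of Noetherian Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noetherian local ring, completion, Artin--Rees property, injective hull, idealizer ring}
\subjclass[2020]{Primary 16P40; Secondary 16W60, 16L30, 16D50}

\begin{abstract}
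We show that the completion of a noncommutative noetherian local ring need not be
noetherian, which answers a question going back to Goldie. Over any field $k$ that is
not algebraic over a finite field, we construct a left and right noetherian local domain
$T$ of Krull dimension $2$, with residue field $k$, whose radical has the Artin--Rees
property on both sides and whose completion is left but not right noetherian. In
characteristic zero we give a second example, a localization of a finitely generated
noetherian algebra, whose completion is noetherian on neither side.
\end{abstract}
\maketitle

\section{Introduction}
Much of commutative local algebra rests on the fact that the completion of a noetherian
local ring is again noetherian. It is an old problem to decide whether this survives
without commutativity. We show that it does not, even when the Artin--Rees lemma, the
Krull intersection theorem and the flatness of the completion all remain true. Here and
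below, \emph{noetherian} means left and right noetherian.

\begin{theorem}(Theorem~\ref{final})
\label{main}
Let $k$ be a field which is not algebraic over a finite field. There is a noetherian
local $k$-algebra $T$, which is a domain with radical $J$ and residue field $T/J = k$,
such that
\begin{enumerate}
\item $J$ has the left and right Artin--Rees property, so that $\bigcap_j J^j = 0$ and
the completion $\wh{T} = \varprojlim T/J^j$ is faithfully flat over $T$ on both sides;
\item $\wh{T}$ is left noetherian, but not right noetherian;
\item the injective hull of the simple right $T$-module is artinian, but that of the
simple left $T$-module is not; and
\item $T$ has left and right Krull dimension $2$.
\end{enumerate}
If $\cha k = 0$, there is also a noetherian local domain with residue field $k$ which
satisfies \textup{(1)}, is an Ore localization of a finitely generated noetherian
$k$-algebra, and has a completion that is neither left nor right noetherian.
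\end{theorem}

\noindent The rest of this introduction gives the background to these statements and
outlines the construction.

The question whether $\wh{T}$ must be noetherian originates in Goldie's work on
localization \cite{Go}; see \cite{Br1, Br2}. The commutative proof passes through the
graded ring $\gr_J T = \bigoplus J^j/J^{j+1}$, and it applies whenever this ring happens
to be noetherian. McConnell obtained a positive answer when $J$ has a centralizing
sequence of generators \cite{Mc}, and Deshpande did so for hereditary noetherian prime
rings \cite{De}. Braun proved that the completion of a left noetherian PI ring at a
semimaximal ideal whose powers intersect in zero is left noetherian \cite{Br1}, and later
gave a criterion covering arbitrary ideals of noetherian PI rings \cite{Br2}. To our
knowledge, the question for general noetherian local rings has remained open.

An ideal $\mf{n}$ of a ring $S$ has the \emph{left Artin--Rees (AR) property} if every
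left ideal $K$ satisfies $K \cap \mf{n}^j \subseteq \mf{n}K$ for some $j$. Local rings
whose radical has this property are the ``classical'' ones in the localization theories
of Lambek and Michler \cite{LM} and Jategaonkar \cite{Ja}, both of which study the
completion. They form the natural class in which to expect a positive answer, since
completion is then an exact functor on finitely generated modules. Parts (1) and (2) of
the theorem show that the answer is negative in this class, and that it may even be
different on the two sides.

Part (3) concerns Matlis's theorem that simple modules over a commutative noetherian ring
have artinian injective hulls \cite{Ma}. Over a noncommutative noetherian ring such a
hull can contain a cyclic submodule which is not artinian \cite{Mu}; see \cite{CHL} for
more on this phenomenon. The failure in part (3) is of another kind. The ring $T$ has
only one simple left module, and every finitely generated submodule of its injective hull
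is finite dimensional. As for part (4), the dimension cannot be lowered; see
Remark~\ref{sharp}.

Our rings are idealizers. If $I$ is a left ideal of a noetherian algebra $S$ and
$M = S/I$, then the left noetherian property of $k + I$ is controlled by $\Hom_S(M, -)$,
as Stafford showed \cite{St}. Rogalski found that the right noetherian property is
controlled by $\Tor_1^S(-, M)$ \cite{Ro}. He made both functors finite dimensional by
taking for $M$ a point module whose orbit in $\mb{P}^d$ is \emph{critically dense}, that
is, meets every hypersurface in a finite set. We use his idea with one change: the module
$M$ will be generic for $S$ but not for $\wh{S}$. We take a point module $M$ over a
completed quantum plane $U$, and a noetherian local subring $S \subseteq U$ for which the
induced map $\wh{S} \to U$ has a kernel. Critical density makes $T = k + I$ noetherian,
while the kernel produces an infinite-dimensional $\Tor_1$ after completion. The second
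example works on the same principle, but with $\Hom$ in place of $\Tor_1$. It comes from
a plane vector field that has a formal first integral and no rational one.

Apart from textbook material, for which we refer to \cite{MR} and \cite{KL}, the proofs
are self-contained.

\section{Chain conditions for idealizer rings}
\label{chains}

In this section $S$ is a noetherian algebra over a field $k$, and $I$ is a proper left
ideal of $S$. We put $M = S/I$ and $A = k + I$, so that $I$ is an ideal of codimension
$1$ in the subalgebra $A$. For a left $S$-module $N$, write
$N^I = \{ n \in N \mid In = 0 \} \cong \Hom_S(M, N)$. If $N$ is finitely generated, then
the submodule $SN^I$ is a homomorphic image of $M^r$ for some $r$. We consider two
finiteness conditions.
\begin{enumerate}
\item[(L)] $\dim_k N^I < \infty$ for every finitely generated left $S$-module $N$.
\item[(R)] $\Tor_1^S(S/K, M) = (K \cap I)/KI$ is finite dimensional for every right
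ideal $K$ of $S$.
\end{enumerate}

The noetherian assertions in the next result are special cases of \cite[Lemma 1.2]{St}
and \cite[Propositions 2.1 and 2.2]{Ro}. We include a proof, which also bounds the Krull
dimension.

\begin{proposition}
\label{criteria}
If \textup{(L)} holds then $A$ is left noetherian, and if \textup{(R)} holds then $A$ is
right noetherian. In each case the Krull dimension of $A$ on that side is at most that of
$S$.
\end{proposition}
\begin{proof}
If $L$ is a left ideal of $A$, then $K = IL$ is a left ideal of $S$ contained in $L$, and
$L/K \subseteq (S/K)^I$. If $L$ is a right ideal of $A$, then $K = LS$ is a right ideal
of $S$, and $KI = LI \subseteq L \subseteq K \cap A$. Under (L) or (R) respectively,
$L \mapsto K$ is therefore an order-preserving map whose fibers contain no infinite
chain. Such a map reflects both chain conditions.

The same holds for its restriction to any interval of one-sided ideals of $A$. So an
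interval which is mapped into an interval of deviation at most $0$ has deviation at most
$0$. By induction, using the definition of deviation, the same is true with any ordinal
in place of $0$. This gives the bound on Krull dimension.
\end{proof}

A linear endomorphism of a vector space is \emph{Fredholm} if its kernel and cokernel are
finite dimensional. Such a map is invertible modulo endomorphisms of finite rank. By the
snake lemma, an endomorphism of a short exact sequence which is Fredholm on two of the
terms is Fredholm on the third. Part (2) of the following proposition is the form in
which we will use critical density; compare \cite[Proposition 5.4(2)]{Ro}.

\begin{proposition}
\label{fredholm}
\begin{enumerate}
\item If some $f \in I$ acts as a Fredholm map on every submodule of $M$, then
\textup{(L)} holds.
\item If $S$ is a domain and every nonzero element of $S$ acts as a Fredholm map on $M$,
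then \textup{(R)} holds.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $N$ be finitely generated, and write $SN^I \cong M^r/P$. The module $P$ has a
finite filtration whose factors are submodules of $M$. Thus $f$ is Fredholm on $P$ and on
$M^r$, hence on $SN^I$. Its kernel there contains $N^I$.

(2) Let $D$ be the quotient division ring of $S$, and let $\mathcal{Q}$ be the factor of
$\End_k(M)$ by the ideal of maps of finite rank. The homomorphism $S \to \mathcal{Q}$
sends nonzero elements to units, so it extends to $D$. Given a right ideal $K$, choose an
exact sequence of right modules
\[
S^c \xrightarrow{\ \beta\ } S^b \xrightarrow{\ \alpha\ } S \longrightarrow S/K
\longrightarrow 0,
\]
where $\alpha$ and $\beta$ are matrices acting on columns. The sequence stays exact after
applying $- \otimes_S D$, so there are matrices $\gamma, \gamma'$ over $D$ with
$\beta\gamma + \gamma'\alpha = 1$. Map their entries to $\mathcal{Q}$ and lift them to
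$\End_k(M)$. We obtain linear maps $g: M^b \to M^c$ and $g': M \to M^b$ such that
$\beta g + g' \alpha = 1 + \phi$ on $M^b$, where $\phi$ has finite rank. If $m \in M^b$
and $\alpha m = 0$, then $m = \beta g m - \phi m \in \im \beta + \im \phi$. So the
homology of $M^c \to M^b \to M$, which is $\Tor_1^S(S/K, M)$, is finite dimensional.
\end{proof}

\section{The Artin--Rees property and completions of idealizers}
\label{completions}

We next compare the adic topologies of $A$ and $S$, beginning with two standard facts.
First, for an ideal $\mf{n}$ of a noetherian ring, the left AR property is equivalent to
each of the following \cite[Theorem 4.2.2]{MR}.
\begin{enumerate}
\item[(a)] For all finitely generated left modules $N_0 \subseteq N$ and every $i$, there
is $j$ such that $N_0 \cap \mf{n}^j N \subseteq \mf{n}^i N_0$.
\item[(b)] A finitely generated left module having an essential submodule killed by
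$\mf{n}$ is killed by a power of $\mf{n}$.
\end{enumerate}
Second, call a topological vector space \emph{profinite} if it is the inverse limit of a
sequence of finite-dimensional discrete spaces. By the Mittag-Leffler condition, a
continuous linear map between profinite spaces has closed image.

\begin{hypothesis}
\label{general}
Let $S$ be a noetherian $k$-algebra, and let $\mf{n}$ be an ideal with $S/\mf{n} = k$
which has the left and right AR property. Let $I \subseteq \mf{n}$ be a left ideal such
that $\mf{n}^\ell \subseteq IS$ for some $\ell$. Put $M = S/I$ and $A = k + I$. Write
$\wh{S}$ and $\wh{M}$ for the $\mf{n}$-adic completions, and $\ol{I}$ for the kernel of
$\wh{S} \to \wh{M}$.
\end{hypothesis}

Each $S/\mf{n}^j$ is finite dimensional, so $\wh{S}$ and $\wh{M}$ are profinite. The two
sides of the AR property for $A$ need different arguments.

\begin{proposition}
\label{AR}
Assume Hypothesis~\ref{general}.
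\begin{enumerate}
\item Suppose that \textup{(L)} holds, and that $\bigcap_j \mf{n}^j N = 0$ for every
homomorphic image $N$ of any $M^r$. Then $I$ has the left AR property in $A$.
\item Suppose that \textup{(R)} holds, and that $M \to \wh{M}$ is bijective. Then $I$ has
the right AR property in $A$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $L$ be a left ideal of $A$, and set $N = S/IL$ and $N_0 = SN^I$. The space $N^I$
is finite dimensional and $\bigcap_i \mf{n}^i N_0 = 0$, so $N^I \cap \mf{n}^i N_0 = 0$
for some $i$. By (a), $N^I \cap \mf{n}^j N = 0$ for some $j$. Since
$L/IL \subseteq N^I$, we get $L \cap I^j \subseteq L \cap \mf{n}^j \subseteq IL$.

(2) Let $L$ be a right ideal of $A$, and set $K = LS$. A presentation
$S^c \xrightarrow{\beta} S^b \to K \to 0$ identifies $K/KI = K \otimes_S M$ with
$M^b/\beta M^c$. The image of $(\mf{n}^i M)^b$ corresponds to $(KI + K\mf{n}^i)/KI$. As
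$M$ is profinite, $\beta M^c$ is closed in $M^b$, and hence
\[
\bigcap_i\, (KI + K\mf{n}^i) = KI.
\]
Now $(K \cap A)/KI$ is finite dimensional by (R), so $A \cap (KI + K\mf{n}^i) = KI$ for
some $i$. Choose $j$ with $K \cap \mf{n}^j \subseteq K\mf{n}^i$. Then
$L \cap I^j \subseteq A \cap K\mf{n}^i \subseteq KI = LI$.
\end{proof}

The completion of $A$ is a ring of the same form as $A$, so Section~\ref{chains} applies
to it whenever $\wh{S}$ is noetherian.

\begin{proposition}
\label{identify}
Assume Hypothesis~\ref{general}. Then $\wh{S}/\ol{I} \cong \wh{M}$, and
$\wh{A} = \varprojlim A/I^j$ is naturally isomorphic to the subalgebra $k + \ol{I}$ of
$\wh{S}$.
\end{proposition}
\begin{proof}
Clearly $I^j \subseteq I \cap \mf{n}^j$. Conversely, using $SI = I$ and (a), for each $i$
there is $j$ with
\[
I^{i+1} = (IS)^i I \supseteq \mf{n}^{\ell i} I \supseteq I \cap \mf{n}^j.
\]
Thus $\wh{A} = k \oplus \varprojlim I/(I \cap \mf{n}^j)$. Now take the inverse limit of
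the exact sequences
$0 \to I/(I \cap \mf{n}^j) \to S/\mf{n}^j \to M/\mf{n}^j M \to 0$. It is exact because
the transition maps are surjective.
\end{proof}

\section{Idealizers inside skew power series rings}
\label{series}

We come to the main construction. Its input is a commutative local ring $C$, for which
explicit choices will be made in Section~\ref{proof}.

\begin{hypothesis}
\label{special}
Let $q \in k^{\times}$ have infinite order, and let $\tau$ be the automorphism
$f(y) \mapsto f(qy)$ of $k[[y]]$. Let $C$ be a noetherian ring with
$k[y] \subseteq C \subseteq k[[y]]$ and $\tau(C) = C$, which is local with maximal ideal
$\mf{m} = C \cap y k[[y]]$. Let $\mf{p}$ be the kernel of the induced surjection
$\wh{C} \to k[[y]]$. Form the skew power series rings
\[
S = C[[x; \tau]] \ \subseteq\ U = k[[y]][[x; \tau]], \qquad xc = \tau(c) x.
\]
Make $M = k[[z]]$ a left $U$-module by extending continuously the rules
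\[
x \cdot z^n = z^{n+1}, \qquad y \cdot z^n = q^{-n} z^{n+1}.
\]
Finally, put $I = \{ s \in S \mid s \cdot 1 = 0 \}$ and $T = k + I$.
\end{hypothesis}

The action is well defined, because the two operators satisfy $xy = qyx$ and raise the
$z$-adic order. The subring $k[[x]]$ of $S$ maps bijectively onto $M$ under
$s \mapsto s \cdot 1$. Hence $S = k[[x]] \oplus I$ and $M \cong S/I$, and the nonzero
$S$-submodules of $M$ are the $z^j M$. Note also that $y - x \in I$. The kernel of
$y - x$ on $M$ is $k$, so $T$ is the full idealizer $\{ s \in S \mid Is \subseteq I \}$.

The orbit $\{ q^{-n} \}$ is an infinite subset of a line, and so is critically dense in
that line. This is what drives the next lemma.

\begin{lemma}
\label{dense}
Assume Hypothesis~\ref{special}. Every nonzero $f \in U$ acts as a Fredholm map on each
$z^j M$.
\end{lemma}
\begin{proof}
Let $\sum_{i=0}^d \lambda_i y^i x^{d-i} \neq 0$ be the homogeneous component of $f$ of
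least degree. We have $y^i x^{d-i} \cdot z^n = \mu_i (q^{-n})^i z^{n+d}$, where
$\mu_i = q^{-i(d-i) - i(i-1)/2}$ does not depend on $n$. Thus
\[
f \cdot z^n \equiv P(q^{-n})\, z^{n+d} \pmod{z^{n+d+1} M},
\qquad P(X) = \sum_i \lambda_i \mu_i X^i \neq 0.
\]
The scalars $q^{-n}$ are distinct, so there is $n_0 \geq j$ such that $P(q^{-n}) \neq 0$
for all $n \geq n_0$. By completeness, $f$ maps $z^{n_0} M$ bijectively onto
$z^{n_0 + d} M$. Both subspaces have finite codimension in $z^j M$.
\end{proof}

\begin{lemma}
\label{basic}
Assume Hypothesis~\ref{special}, and put $\mf{n} = \mf{m} + Sx$.
\begin{enumerate}
\item $S$ is a noetherian local domain with radical $\mf{n}$. Its completion is the
noetherian ring $\wh{S} = \wh{C}[[x; \tau]]$.
\item $\mf{n}^j M = x^j M$ for all $j$. Hence $M = \wh{M}$, and $\wh{S}$ acts on $M$
through the natural map $\wh{S} \to U$.
\item Hypothesis~\ref{general} holds.
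\item $S$ has left and right Krull dimension at most $\dim C + 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A skew power series ring, formed with an automorphism of a noetherian ring, is
noetherian \cite[Theorem 1.4.5]{MR}. Lowest terms show that $S$ is a domain, and a series
is a unit exactly when its constant term is. With the convention $\mf{m}^l = C$ for
$l \leq 0$, we have $\mf{n}^j = \{ \sum c_i x^i \mid c_i \in \mf{m}^{j-i} \}$, which
identifies $\wh{S}$.

(2) This follows from $x^j M \subseteq \mf{n}^j M \subseteq z^j M = x^j M$ and
continuity.

(3) We check condition (b) of Section~\ref{completions}. Let $N$ be a finitely generated
left $S$-module with an essential submodule killed by $\mf{n}$. Since $xS = Sx$, both
$x^i N$ and $N_i = \{ n \in N \mid x^i n = 0 \}$ are submodules. The finitely generated
$C$-module $N_1$ has an essential submodule killed by $\mf{m}$, so it is finite
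dimensional by the commutative Artin--Rees lemma. As $x$ maps $N_{i+1}$ to $N_i$ with
kernel $N_1$, every $N_i$ is finite dimensional. Choose $i$ with $N_i = N_{i+1}$. Then
$x^i N \cap N_1 = 0$, and $N_1$ is essential, so $N = N_i$. Therefore a power of $\mf{n}$
kills $N$. The argument for right modules is the same.

Since $S$ is local, $I \subseteq \mf{n}$. Moreover $S/IS \cong M/IM$ is finite
dimensional, because $IM \supseteq (y - x)M$ and $y - x$ is Fredholm. So $IS$ contains a
power of $\mf{n}$.

(4) The graded ring of the $x$-adic filtration of $S$ is $C[x; \tau]$, which has Krull
dimension $\dim C + 1$ \cite[Proposition 6.5.4]{MR}. Suppose that one-sided ideals
$K \subseteq K'$ have the same associated graded ideal. Then
$K' \subseteq \bigcap_j (K + \mf{n}^j)$, and this intersection is $K$ by (a) and
Nakayama's lemma. So $K \mapsto \gr K$ preserves strict inclusions, which gives the
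bound.
\end{proof}

We can now establish the good properties of $T$. They hold for every choice of $C$.

\begin{proposition}
\label{good}
Assume Hypothesis~\ref{special}. Then $T$ is a noetherian local domain with radical $I$
and residue field $k$, and $I$ has the left and right AR property. The left and right
Krull dimensions of $T$ equal $\dim C + 1$.
\end{proposition}
\begin{proof}
If $a \in I$, then $1 - a$ is a unit of $S$, and $(1-a)^{-1} = 1 + (1-a)^{-1} a \in T$.
So $T$ is local with radical $I$. Conditions (L) and (R) hold by Lemma~\ref{dense} and
Proposition~\ref{fredholm}, so $T$ is noetherian by Proposition~\ref{criteria}.

A homomorphic image $N$ of $M^r$ is a finitely generated $k[[x]]$-module with
$\mf{n}^j N = x^j N$, and so $\bigcap_j \mf{n}^j N = 0$. Since also $M = \wh{M}$, both
parts of Proposition~\ref{AR} apply.

The Krull dimensions of $T$ are at most $\dim C + 1$ by Proposition~\ref{criteria} and
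Lemma~\ref{basic}(4). On the other hand, $T \to S/Sx = C$ is surjective because
$S = k[[x]] + I$, and its kernel contains $xI \neq 0$. A proper factor of a noetherian
domain has smaller Krull dimension than the domain \cite[Proposition 6.3.11]{MR}, so
equality holds.
\end{proof}

After completion, the argument on the left goes through unchanged. The argument on the
right breaks down, since the elements of $\mf{p}$ act as zero on $M$.

\begin{proposition}
\label{bad}
Assume Hypothesis~\ref{special}.
\begin{enumerate}
\item $\wh{T}$ is left noetherian.
\item If the localization $\wh{C}_{\mf{p}}$ is not a field, then $\wh{T}$ is not right
noetherian.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition~\ref{identify} and Lemma~\ref{basic}, we have
$\wh{T} = k + \ol{I} \subseteq \wh{S}$, where $\wh{S}$ is noetherian and
$\wh{S}/\ol{I} \cong M$.

(1) The element $y - x \in \ol{I}$ is Fredholm on every submodule of $M$. Apply
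Propositions~\ref{fredholm}(1) and \ref{criteria} to $\wh{S}$ and $\ol{I}$.

(2) Choose $h \in \mf{p}$ with nonzero image in $\wh{C}_{\mf{p}}$. Then the annihilator
of $h$ in $\wh{C}$ lies in $\mf{p}$. A series whose coefficients all lie in $\mf{p}$ maps
to zero in $U$, and so belongs to $\ol{I}$. It follows that $\ol{I}$ contains both
$h\wh{S}$ and the right annihilator of $h$ in $\wh{S}$. Hence
$h\wh{S} \subseteq \wh{T}$, and left multiplication by $h$ induces a linear isomorphism
\[
k[[z]] \cong \wh{S}/\ol{I} \ \xrightarrow{\ \sim\ }\ h\wh{S}/h\ol{I}.
\]
Since $(h\wh{S})\ol{I} = h\ol{I}$, every subspace between $h\ol{I}$ and $h\wh{S}$ is a
right ideal of $k + \ol{I}$. These subspaces include an infinite ascending chain.
\end{proof}

\section{Idealizers inside differential operator rings}
\label{operators}

The rings of Section~\ref{series} are built from power series. In this section we show
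that the completion can also fail to be noetherian for a localization of a finitely
generated algebra.

\begin{hypothesis}
\label{field}
Let $\cha k = 0$. Put $B = k[u, v, (1+u)^{-1}]$ and $\mf{m} = (u, v)$, and let $\delta$
be the $k$-derivation of $B$ given by
\[
\delta(u) = (1+u) v^2, \qquad \delta(v) = -u^2.
\]
Let $S = B[t; \delta]$, where $tb = bt + \delta(b)$. Put $\mf{n} = \mf{m} + St$, $I = St$
and $A = k + I$.
\end{hypothesis}

Here $S$ is a noetherian domain, and $M = S/I$ is $B$ with $t$ acting as $\delta$. The
derivation was chosen to kill the power series
\[
H = \log(1+u) - u + \tfrac{1}{2} u^2 + \tfrac{1}{3} v^3 \ \in\ k[[u, v]],
\]
whose partial derivatives are $u^2/(1+u)$ and $v^2$. The classical residue argument for
the transcendence of the logarithm shows that $\delta$ has no rational first integral and
no invariant curve.

\begin{lemma}
\label{no integral}
Assume Hypothesis~\ref{field}. The only $\delta$-stable prime ideals of $B$ are $0$ and
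$\mf{m}$, and the kernel of $\delta$ on $k(u, v)$ is $k$.
\end{lemma}
\begin{proof}
A $k$-derivation of a finite extension of $k$ is zero. So a $\delta$-stable maximal ideal
contains $\delta(u)$ and $\delta(v)$, and equals $\mf{m}$.

If $\mf{q}$ is a $\delta$-stable prime of height one, let $F$ be the fraction field of
$B/\mf{q}$ and put $F_0 = k$. If instead $\delta(c) = 0$ for some
$c \in k(u, v) \setminus k$, put $F = k(u, v)$ and $F_0 = k(c)$. In either case
$F = F_0(u, v)$ is a function field in one variable over $F_0$, and $\delta$ induces an
$F_0$-derivation of $F$. This derivation is nonzero, since $u$ and $v$ are not both zero
in $F$. The space $\Omega_{F/F_0}$ is one-dimensional, so the form
$u^2\, du/(1+u) + v^2\, dv$, which vanishes on $\delta$, is zero. That is,
\[
\frac{d(1+u)}{1+u} = d\bigl( u - \tfrac{1}{2} u^2 - \tfrac{1}{3} v^3 \bigr).
\]
An exact form has no residues, so $1 + u$ has no zeros or poles and is algebraic over
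$F_0$. Then $du = 0$, whence $v^2\, dv = 0$ and $dv = 0$. This is impossible, as $du$ and
$dv$ span $\Omega_{F/F_0}$.
\end{proof}

\begin{proposition}
\label{affine}
Assume Hypothesis~\ref{field}.
\begin{enumerate}
\item Hypothesis~\ref{general} holds, and $A$ has an anti-automorphism preserving $I$.
\item $A$ is noetherian, and $I$ has the left and right AR property in $A$.
\item $A$ is a finitely generated algebra of Gelfand--Kirillov dimension $3$.
\item $\wh{A} = \varprojlim A/I^j$ is neither left nor right noetherian.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $\mf{m}^l = B$ for $l \leq 0$. Since $\delta(B) \subseteq \mf{m}^2$, we have
$\delta(\mf{m}^l) \subseteq \mf{m}^{l+1}$ for all $l$. It follows that $\mf{n}$ is an
ideal and that $\mf{n}^j = \bigoplus_{i \geq 0} \mf{m}^{j-i} t^i$. Let $\zeta$ be a
central variable. The extended Rees ring $\bigoplus_{j \in \mb{Z}} \mf{n}^j \zeta^j$ is
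the Ore extension of the commutative noetherian ring
$\bigoplus_{l \in \mb{Z}} \mf{m}^l \zeta^l$ with variable $t\zeta$ and derivation
$\zeta\delta$, so it is noetherian. Thus for each one-sided ideal $K$ of $S$, the
one-sided ideal $\bigoplus (K \cap \mf{n}^j)\zeta^j$ is finitely generated. This gives
the AR property for $\mf{n}$. The ideal $IS = StS$ contains $t$, $\delta(u)$ and
$\delta(v)$, hence contains $\mf{n}^3$.

The anti-automorphism of $S$ which fixes $B$ and sends $t$ to $-t$ carries $k + St$ onto
$k + tS$. Conjugation by $t$ in the quotient division ring carries this back onto
$k + St$, and the composite preserves $I$.

(2) Let $N$ be a homomorphic image of $M^r$. It is a finitely generated $B$-module, on
which $t(bn) = \delta(b) n + b\, tn$. Its $B$-torsion submodule $N_1$ is stable under
$t$, because $bn = 0$ implies $b^2 tn = 0$. So the annihilator of $N_1$ in $B$ is a
nonzero $\delta$-stable ideal. In characteristic zero the primes minimal over such an
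ideal are $\delta$-stable \cite[14.2.3]{MR}. By Lemma~\ref{no integral}, $N_1$ is
therefore killed by a power of $\mf{m}$, and is finite dimensional.

Elements of $N/N_1$ which are killed by $t$ and independent over $k$ remain independent
over $k(u, v)$. Indeed, take a shortest relation among them and scale one coefficient to
$1$. Applying $t$ shows that $\delta$ kills all the coefficients, which then lie in $k$
by Lemma~\ref{no integral}. So the kernel of $t$ on $N/N_1$, and hence on $N$, is finite
dimensional. This proves (L).

We have $\mf{n}^j M = \mf{m}^j M$, and so $\mf{n}^j N = \mf{m}^j N$. By Krull's theorem,
$\bigcap_j \mf{m}^j N$ is killed by an element of $1 + \mf{m}$. It therefore lies in
$N_1$, where that element acts invertibly, and so it is zero.
Propositions~\ref{criteria} and \ref{AR}(1) now give the assertions on the left, and the
anti-automorphism transfers them to the right.

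(3) Choose a finite-dimensional generating subspace $G$ of $S$ with $1 \in G$ and
$G + StS = S$, and put $Z = G^2 \cap StS$. Then $G^2 = G + Z$, so $\sum_{m \geq 0} GZ^m$
is a left ideal containing $1$, and equals $S$. Choose a finite-dimensional subspace $P$
of $S$ with $Z \subseteq PtP$, and put $W = G + GP + P^2 + P$. Then
$GZ^m t \subseteq (Wt)^{m+1}$ for all $m$, so $Wt$ generates the algebra $A$.

As $B$ is finitely generated of dimension $2$, the ring $S$ has Gelfand--Kirillov
dimension $3$ \cite[Proposition 3.5]{KL}. The left $A$-module $S \cong St$ is finitely
generated, so $A$ has the same dimension \cite[Proposition 5.5]{KL}.

(4) The formula for $\mf{n}^j$ gives $\wh{S} = \prod_{i \geq 0} k[[u, v]]\, t^i$ and
$\ol{I} = \wh{S} t$. By Proposition~\ref{identify}, $\wh{A} = k + \wh{S} t$. Since $t$
commutes with $H$, we have $\ol{I} \cdot H^i t \subseteq \wh{S} t^2$ for all $i$. Hence
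the subspaces
\[
L_n = \wh{S} t^2 + \sum_{i = 0}^{n} k H^i t \qquad (n \geq 0)
\]
form a strictly ascending chain of left ideals of $\wh{A}$. The anti-automorphism of (1)
extends to $\wh{A}$, so $\wh{A}$ is not right noetherian either.
\end{proof}

It remains to pass from $A$ to a local ring.

\begin{proposition}
\label{localize}
Assume Hypothesis~\ref{field}. Then $A \setminus I$ is a left and right Ore set. The
localization $T'$ is a noetherian local domain with residue field $k$, its radical has
the left and right AR property, and its completion is $\wh{A}$.
\end{proposition}
\begin{proof}
Let $c \in A \setminus I$ and $a \in A$. The module $N = A/Ac$ satisfies $IN = N$. By
(a), every submodule $N_0$ then satisfies $IN_0 = N_0$. Taking $N_0$ to be generated by
the class of $a$, we find $b \in I$ with $(1-b)a \in Ac$. This is the left Ore condition,
and the right one follows by symmetry.

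Thus $T'$ is a noetherian domain. It is local with radical $J = T'I = IT'$, and
$J^j = T'I^j$. The elements of $A \setminus I$ are already units modulo $I^j$, so
$T'/J^j = A/I^j$. Finally, localization preserves finite intersections. So if $L$ is a
left ideal of $T'$, then for large $j$
\[
L \cap J^j = T'\bigl( (L \cap A) \cap I^j \bigr) \subseteq T' I (L \cap A) \subseteq JL.
\]
The same argument applies to right ideals.
\end{proof}

\section{Injective hulls}
\label{hulls}

In this short section we translate our results on completions into statements about
injective modules. The translation is the usual Matlis duality argument
(compare \cite{Ma, LM, Ja}), and we give it in order to keep track of the sides.

\begin{lemma}
\label{duality}
Let $T$ be a noetherian local $k$-algebra with $T/J = k$, whose radical $J$ has the left
and right AR property. Let $E$ be the injective hull of the simple left $T$-module.
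\begin{enumerate}
\item $\bigcap_j J^j = 0$, and $\wh{T}$ is faithfully flat over $T$ on both sides.
\item Every finitely generated submodule of $E$ is finite dimensional.
\item $E$ is artinian if and only if $\wh{T}$ is right noetherian.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The ideal $K = \bigcap_j J^j$ satisfies $K = JK$ by the AR property, so it is zero by
Nakayama's lemma. By (a), completion is exact on finitely generated modules $N$, and a
finite presentation then gives $\wh{T} \otimes_T N \cong \wh{N}$. So $\wh{T}$ is flat. It
is faithfully flat because $\wh{T} \otimes_T k = k$. The other side is symmetric.

(2) This is immediate from (b).

(3) The left module $\Hom_k(T, k)$, with $(a\phi)(b) = \phi(ba)$, is injective. Its
elements killed by a power of $J$ form the submodule $E' = \bigcup_j (T/J^j)^*$, which is
an essential extension of $(T/J)^* \cong k$. So we may take
$E' \subseteq E \subseteq \Hom_k(T, k)$, and then $E = E'$ by (2). Thus $E^* = \wh{T}$.

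Taking orthogonals gives an order-reversing bijection between subspaces of $E$ and closed
subspaces of $\wh{T}$, under which submodules correspond to closed right ideals. Hence
$E$ is artinian if and only if $\wh{T}$ has the ascending chain condition on closed right
ideals. A finitely generated right ideal is the image of a continuous map
$\wh{T}^n \to \wh{T}$ of profinite spaces, so it is closed. The chain condition on closed
right ideals is therefore equivalent to the right noetherian property.
\end{proof}

\section{Proof of the main theorem}
\label{proof}

To apply Section~\ref{series}, we still need rings $C$ for which $\wh{C}_{\mf{p}}$ is not
a field. Fix $q \in k^{\times}$ of infinite order; such an element exists exactly when
$k$ is not algebraic over a finite field. We use the $q$-exponential series
\[
e = \sum_{n \geq 0} \frac{y^n}{(q - 1)(q^2 - 1) \cdots (q^n - 1)} \in k[[y]],
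\qquad \tau(e) = (1 + y) e.
\]
This series is transcendental over $k(y)$. Otherwise, let its minimal polynomial have
degree $m \geq 1$ and constant term $c_0 \neq 0$. Applying $\tau$ to the minimal equation
gives $\tau(c_0) = (1+y)^m c_0$, which is impossible because $\tau$ preserves the degree
of a rational function.

We may therefore define the derivation $\partial = \partial/\partial e$ of the
$\tau$-stable field $k(y, e) \subseteq k((y))$. Put
\[
C_1 = \{ c \in k(y, e) \mid c \in k[[y]] \text{ and } \partial c \in k[[y]] \},
\qquad C_2 = k[y, e]_{(y,\, e - 1)}.
\]
The ring $C_1$ is an instance of the method of Ferrand and Raynaud \cite{FR} and Goodearl
and Lenagan \cite{GL}, who used derivations to produce local domains with non-reduced
completions.

\begin{proposition}
\label{coefficients}
For $d = 1, 2$, the ring $C = C_d$ satisfies the conditions of Hypothesis~\ref{special}
and has dimension $d$, and $\wh{C}_{\mf{p}}$ is not a field. Moreover $\wh{C_2}$ is a
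domain.
\end{proposition}
\begin{proof}
The ring $C_2$ is regular local of dimension $2$, and $k[[y]]$ dominates it. It is stable
under $\tau^{\pm 1}$ because $\tau(e) = (1+y)e$ and $\tau^{-1}(e) = e/(1 + q^{-1}y)$. Its
completion is a power series ring in two variables, in which $\mf{p}$ has height one.

Now let $C = C_1$. It is a ring containing $k[y, e]$. If $c \in C$ has nonzero constant
term, then $\partial(c^{-1}) = -c^{-2} \partial c \in k[[y]]$, so $c^{-1} \in C$. Thus
$C$ is local with maximal ideal $C \cap yk[[y]]$. Comparing values on $y$ and $e$ gives
$\partial \tau = (1+y) \tau \partial$, and so $\tau(C) = C$.

Consider the homomorphism
\[
C \to k[[y]][\epsilon]/(\epsilon^2), \qquad c \mapsto c + (\partial c) \epsilon.
\]
Since $\partial y = 0$, the preimage of the ideal $(y^n)$ is $y^n C$. The image contains
$k[y]$ and $e + \epsilon$, so the map is surjective modulo $y^n$. Hence
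\[
C/y^n C \cong k[y, \epsilon]/(y^n, \epsilon^2).
\]
For any nonzero $c \in C$ and all large $n$, both $y^n c^{-1}$ and
$y^n \partial(c^{-1})$ lie in $k[[y]]$, which says that $y^n \in cC$. So every nonzero
ideal of $C$ has finite codimension, and $C$ is noetherian of dimension $1$. Its
$\mf{m}$-adic and $y$-adic topologies agree, so
$\wh{C} = k[[y]][\epsilon]/(\epsilon^2)$ and $\mf{p} = (\epsilon)$. Thus
$\wh{C}_{\mf{p}} = k((y))[\epsilon]/(\epsilon^2)$, which is not a field.
\end{proof}

We can now collect our results. The case $d = 1$ of the following statement is
Theorem~\ref{main}.

\begin{theorem}
\label{final}
Let $k$ be a field which is not algebraic over a finite field, let $d \in \{1, 2\}$, and
let $T$ be the ring of Hypothesis~\ref{special} with $C = C_d$. Then $T$ is a noetherian
local domain with residue field $k$, and the following hold.
\begin{enumerate}
\item The radical $J$ has the left and right AR property, $\bigcap_j J^j = 0$, and
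$\wh{T}$ is faithfully flat over $T$ on both sides.
\item $\wh{T}$ is left but not right noetherian. If $d = 2$, it is a domain.
\item The injective hull of the simple right module is artinian. The injective hull of
the simple left module is a union of finite-dimensional modules, but is not artinian.
\item $T$ has left and right Krull dimension $d + 1$.
\end{enumerate}
If $\cha k = 0$, the ring $T'$ of Proposition~\ref{localize} is a noetherian local domain
with residue field $k$ which satisfies \textup{(1)}. It is an Ore localization of a
finitely generated noetherian algebra of Gelfand--Kirillov dimension $3$. Its completion
is noetherian on neither side, and on neither side is the injective hull of its simple
module artinian.
\end{theorem}
\begin{proof}
Proposition~\ref{coefficients} allows us to apply all of Section~\ref{series}. The first
assertion, the AR property and (4) come from Proposition~\ref{good}, and the rest of (1)
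from Lemma~\ref{duality}. Part (2) is Proposition~\ref{bad}, together with the inclusion
$\wh{T} \subseteq \wh{C}[[x; \tau]]$. Part (3) follows from (2) by applying
Lemma~\ref{duality} to $T$ and to $T^{op}$. The statements about $T'$ follow from
Propositions~\ref{affine} and \ref{localize} and Lemma~\ref{duality}.
\end{proof}

We end with some comments on the scope of the theorem.

\begin{remark}
\label{sharp}
Theorem~\ref{main} cannot hold with a smaller Krull dimension. Suppose that $T$ is a
noetherian local $k$-algebra which is a domain, with $T/J = k$ and with left and right
Krull dimension $1$. Choose $0 \neq c \in J$. Then $T/cT$ has finite length, so
$T = W + cT$ for a finite-dimensional subspace $W$. The subspace $k[[c]]\,W$ of $\wh{T}$
is closed and contains the image of $T$, so it equals $\wh{T}$. Thus $\wh{T}$ is a
finitely generated left $k[[c]]$-module, and so it is left noetherian. By symmetry it is
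right noetherian.
\end{remark}

\begin{remark}
A complete filtered ring is right noetherian if its associated graded ring is. So for the
rings of Theorem~\ref{final}, no descending ring filtration which defines the $J$-adic
topology has a right noetherian associated graded ring. In particular, neither $\gr_J T$
nor the Rees ring $\bigoplus_{j \geq 0} J^j$ is right noetherian, although $J$ has the AR
property.
\end{remark}

\begin{remark}
Lemma~\ref{dense} needs a scalar of infinite order, and Lemma~\ref{no integral} needs
characteristic zero. We do not know whether a noetherian local ring with finite residue
field must have a noetherian completion. Nor do we know the answer for noetherian local
rings of finite global dimension.
\end{remark}

\end{document}
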